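\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{construction}{Construction}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def \ve {\mathbf e}
\def \vg {\mathbf g}
\def \vh {\mathbf h}
\def \vv {\mathbf v}

\begin{document}

\title{Distinct Subset Sums by Repeated Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of integers is sum-distinct if no two of its subsets have the same sum.
We construct sum-distinct sets of $n$ positive integers whose largest element
is at most $(4\cdot 3^{-5/3}+o(1))\,2^n/n^{1/3}$. The exponent $1/3$ is due to
Alexeev, and our gain is in the constant. The construction also beats Bohman's
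constant $0.22002$ with only $31$ elements.
\end{abstract}

\maketitle

Positive integers $a_1,\dots,a_n$ are called \emph{sum-distinct} if their $2^n$
subset sums are all different. Equivalently, the equation
\[
 \sum_{i=1}^n \varepsilon_i a_i=0,\qquad \varepsilon_i\in\{-1,0,1\},
\]
has only the trivial solution. The powers of two are the obvious example. The
problem, which Erd\H{o}s dated to 1931, is to find the least possible value
$f(n)$ of the largest element.

Erd\H{o}s and Moser~\cite{Erd56} proved that $f(n)\ge c\,2^n/\sqrt n$, and this
order has never been improved; see~\cite{DFX21,CDF26} for the best constant and
lower order terms. Erd\H{o}s conjectured that $f(n)\ge c\,2^n$. The
constructions of Conway and Guy~\cite{CG68} and of Bohman~\cite{Boh98} were
consistent with this, the latter giving $f(n)<0.22002\cdot2^n$ for large $n$.
The conjecture was disproved in 2026 by the AI system GPT-6 Astra~\cite{AB26},
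with an ineffective argument. Alexeev~\cite{Ale26} then obtained
$f(n)=O(2^n/n^{1/3})$, and Costa~\cite{Cos26} adapted his construction to a
problem of Erd\H{o}s and S\'ark\"ozy. The smallest set below Bohman's constant
that we have seen reported is due to Toledo. It has $1701$ elements and ratio
$0.217967$; see~\cite{Not26}.

We prove the following.

\begin{theorem}
\[
 \limsup_{n\to\infty}\ \frac{n^{1/3}f(n)}{2^n}\ \le\ \frac{4}{3^{5/3}}\ <\ 0.641 .
\]
Moreover, $f(n)<0.2173\cdot 2^n$ for every $n\ge31$.
\end{theorem}

\begin{remark}
The theorem does not determine the order of $f(n)$: the gap between the
exponents $1/3$ and $1/2$ remains, and the last remark shows that our
construction cannot narrow it. As we recall it, the constant in Alexeev's bound
is $(9/4)^{1/3}=1.31\ldots$, a little over twice ours. We know his note only
from that recollection and from its citation in~\cite{Cos26}. So we could not
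check this value, and we claim no priority for ingredients that the two
constructions may share. No proof below depends on his work.
\end{remark}

One step of our proof resembles an idea of Blokhuis and Chen~\cite{BC16}. They arrange
unit vectors in dyadic layers, and show that a signed sum is never short: the
finest layer that occurs leaves \emph{lonely} entries, which the coarser layers
cannot cancel. Here every number but a few will form a layer of its own. A
vanishing signed sum then has to describe a process of averaging and rounding
integers, and we rule out such a process because it preserves order. The size
of the numbers depends on how quickly averaging can flatten a vector. This is
a version of the mass movement problem behind the maximum overhang of a stack of
blocks, where the cube root is well known~\cite{PZ09,PPTWZ09,FPR18}.

All vectors are finitely supported real sequences, with standard basis
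$\ve_1,\ve_2,\dots$ and Euclidean norm. For $j\ge1$, the operator $A_j$ replaces
the entries in positions $j$ and $j+1$ by their average. It is an orthogonal
projection. A \emph{walk} of length $m$ is a sequence $W=(j_1,\dots,j_m)$ of
positive integers with $j_1=1$ and $|j_{t+1}-j_t|=1$. It is \emph{closed} if
$j_m=1$. We write $A_W=A_{j_m}\cdots A_{j_1}$. Note that $A_W\ve_1$ is
non-negative and non-increasing, and that its entries add up to $1$.

The theorem rests on two propositions. The first finds a good walk, and the
second turns it into a sum-distinct set.

\begin{proposition}\label{prop:walk}
Let $c>\frac43\cdot18^{-1/3}$ be a constant. For every sufficiently large
$\ell$, some walk $W$ of length at most $\ell$ satisfies
$\|A_W\ve_1\|^2\le c\,\ell^{-1/3}$.
\end{proposition}

\begin{proof}
We build the walk step by step. Let $\vg=(g_1,g_2,\dots)$ be the current image
of $\ve_1$, and put $U(x)=g_1+\dots+g_x$, with $U(0)=0$. A step at $j$ replaces
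$U(j)$ by $\frac12(U(j-1)+U(j+1))$ and changes no other value. Since
$g_j\ge g_{j+1}$, it does not increase $U(j)$. Hence an upper bound on $U$, once
reached, survives all later steps.

Fix an integer $K\ge3$. For real $\beta>0$, put
\[
 V_\beta(x)=\Big(1+\frac1K\Big)\frac{x(2\beta-x)}{\beta^2},
 \qquad \rho=\Big(1+\frac1K\Big)\frac2{\beta^2},
\]
so that $V_\beta(x-1)+V_\beta(x+1)=2V_\beta(x)-\rho$. We call $U$
\emph{$\beta$-flat} if $U(x)\le V_\beta(x)$ for all integers $0\le x\le\beta$.

Flatness bounds the norm. Indeed, let $V$ be equal to $V_\beta$ on $[0,\beta]$
and constant on $[\beta,\infty)$, and let $\vh$ have entries $h_x=V(x)-V(x-1)$.
If $U$ is $\beta$-flat, then $U\le V$ everywhere, because $U\le1$. Summation by
parts gives
\[
 \|\vg\|^2=\sum_{x\ge1}(g_x-g_{x+1})U(x)\le\sum_{x\ge1}(g_x-g_{x+1})V(x)
 =\langle\vg,\vh\rangle\le\|\vg\|\,\|\vh\|.
\]
Therefore
\begin{equation}\label{eq:norm}
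 \|\vg\|^2\le\|\vh\|^2\le\int_0^\beta V_\beta'(x)^2\,dx
 =\Big(1+\frac1K\Big)^2\frac4{3\beta}.
\end{equation}

To \emph{sweep} an interval $J$ of positive integers is to step at its points
consecutively, from either end to the other. Suppose that $U\le V_\beta-a$ on
$J$ and at its two outer neighbors before the sweep. If $x$ is the $d$-th point
swept, then afterwards
\begin{equation}\label{eq:sweep}
 U(x)\le V_\beta(x)-a-(1-2^{-d})\rho .
\end{equation}
This follows by induction on $d$, from
$\frac12\rho+\frac12(1-2^{1-d})\rho=(1-2^{-d})\rho$.

Now suppose that $\beta\ge16K^2$, that $U$ is $\beta$-flat, and that the last
step was at $1$. We describe a \emph{round} of at most $\frac23(K+6)\beta$
further steps, which ends at $1$ and makes $U$ $\beta'$-flat, where
\[
 \beta'=\sqrt{\beta^2+8(K-2)},\qquad\text{so that}\qquad
 \beta'-\beta\le\frac{4(K-2)}\beta\le\frac1K .
\]
Put $\phi(x)=4Kx(\beta-x)/\beta^2$. For $i\ge1$, let $J_i$ be the set of
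integers $x\in[1,\beta-1]$ with $\phi(x)\ge i-\frac32$. These are nested
intervals, eventually empty, and $J_1$ contains all integers of $[1,\beta-1]$.
On $[0,\beta]$ we have $|\phi'|\le4K/\beta\le1/(4K)$. A point $x\in J_{i+1}$ has
$\phi(x)\ge\frac12$, so it is at distance at least $2K$ from $0$ and from
$\beta$. It follows that all integers within distance $K$ of $x$ belong to
$J_i$.

In the round we sweep $J_1$ upwards, $J_2$ downwards, $J_3$ upwards, and so on,
walking from the end of each sweep straight to the start of the next. After the
last non-empty interval we walk back to $1$. Since $A_1^2=A_1$, the step at $1$
that precedes the round serves as the first step of the first sweep. For
$i\ge2$, reaching and sweeping $J_i$ takes at most $|J_{i-1}|$ steps. The
function $\phi$ is concave on $[0,\beta]$, with maximum $K$ and integral
$\frac23K\beta$. So the number of steps in the round is at most
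\[
 2\beta+\sum_i|J_i|\le2\beta+\sum_{x\in J_1}\Big(\phi(x)+\frac32\Big)
 \le\frac23K\beta+K+\frac72\beta\le\frac23(K+6)\beta .
\]

Put $\rho'=(1-1/K)\rho$. We claim that before $J_i$ is swept, we have
$U\le V_\beta-(i-1)\rho'$ on $J_i$ and at its outer neighbors. For $i=1$ this is
flatness. When $J_i$ is swept, the points of $J_{i+1}$ and their neighbors have
$d\ge K$ in~\eqref{eq:sweep}. As $2^{-K}\le1/K$, the claim for $i+1$ follows.
Applying~\eqref{eq:sweep} with $d\ge1$, we also get
$U\le V_\beta-(i-\frac12)\rho'$ on all of $J_i$. But $\phi<i-\frac12$ on
$J_i\setminus J_{i+1}$. So at the end of the round
\[
 U(x)\le V_\beta(x)-\rho'\phi(x)\qquad\text{for all } x\in J_1 .
\]
For these $x$ we have $\beta'-x\le(1+1/K)(\beta-x)$, and thus
\begin{align*}
 V_\beta(x)-V_{\beta'}(x)
 &=\Big(1+\frac1K\Big)\int_\beta^{\beta'}\frac{2x(s-x)}{s^3}\,ds
 \le\rho\,(\beta'-\beta)\,\frac{x(\beta'-x)}{\beta}\\
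 &\le\rho\Big(1-\frac2K\Big)\Big(1+\frac1K\Big)\phi(x)\le\rho'\phi(x).
\end{align*}
Hence $U\le V_{\beta'}$ on $J_1$. For $\beta-1<x\le\beta'$ we have
$V_{\beta'}(x)\ge(1+1/K)(1-4/\beta^2)\ge1\ge U(x)$. So $U$ is $\beta'$-flat, as
required.

To get started, let $\beta_0=16K^2$ and walk back and forth between $1$ and
$\beta_0$. Then $U$ decreases to a limit that equals the average of its
neighboring values at each of $1,\dots,\beta_0$, and equals $0$ and $1$ at $0$
and $\beta_0+1$. This limit is $x/(\beta_0+1)$, which is strictly below
$V_{\beta_0}(x)$ for $1\le x\le\beta_0$. So a closed walk of some length $C_K$
makes $U$ $\beta_0$-flat.

After $r$ further rounds, $U$ is $\beta_r$-flat with
$\beta_r^2=\beta_0^2+8(K-2)r$. Comparing a sum with an integral, we see that the
length of the walk is at most
\[
 C_K+\frac23(K+6)\sum_{s<r}\beta_s\le C_K+\frac{K+6}{K-2}\cdot\frac{\beta_r^3}{18}.
\]
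Take the largest $r$ for which the right-hand side is at most $\ell$. Since
$\beta_{r+1}/\beta_r\to1$, inequality~\eqref{eq:norm} gives
\[
 \|\vg\|^2\le(1+o(1))\Big(1+\frac1K\Big)^2\Big(\frac{K+6}{K-2}\Big)^{1/3}
 \cdot\frac43\,(18\ell)^{-1/3}
\]
as $\ell\to\infty$. It remains to choose $K$ large enough in terms of $c$.
\end{proof}

Before passing from walks to integers in general, we look at a small case.

\begin{example}
The closed walk $(1,2,1)$ explains why $3,5,6,7$ are sum-distinct. Suppose that
$3z+6\varepsilon_1+5\varepsilon_2+7\varepsilon_3=0$ with coefficients in
$\{-1,0,1\}$. Put $u=z+\varepsilon_1+\varepsilon_2+\varepsilon_3$. After a
change of all signs if necessary, $u\ge0$. Consider the vectors
\[
 (u,0,0),\quad(x_1,x_1,0),\quad(x_1,x_2,x_2),\quad(x_3,x_3,x_2),
\]
where $2x_1=u+\varepsilon_1$, $2x_2=x_1+\varepsilon_2$ and
$2x_3=x_1+x_2+\varepsilon_3$. Then
$8x_3=3u+3\varepsilon_1+2\varepsilon_2+4\varepsilon_3=0$.

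If $x_1$ were not an integer, then $x_1,x_2,x_3$ would have denominators
$2,4,8$. If $x_1$ were an integer and $x_2$ were not, then $x_3$ would have
denominator $4$. So all entries are integers, and each step replaces two
neighboring entries by their average, rounded up or down. This keeps the
vectors non-negative and non-increasing. Since $x_3=0$, the last vector is zero.
Its entries add up to $u+\varepsilon_1+\varepsilon_2+\varepsilon_3=2u-z$, which
forces $u=z=0$. Integrality then gives
$\varepsilon_1=\varepsilon_2=\varepsilon_3=0$.
\end{example}

The same reasoning works for every closed walk. Given a walk
$W=(j_1,\dots,j_m)$ and integers $u,\varepsilon_1,\dots,\varepsilon_m$, define
\begin{equation}\label{eq:process}
 \vv^0=u\ve_1,\qquad
 \vv^t=A_{j_t}\vv^{t-1}+\frac{\varepsilon_t}2(\ve_{j_t}+\ve_{j_t+1})
 \quad(1\le t\le m).
\end{equation}
Let $x_t$ be the common value of the entries of $\vv^t$ in positions $j_t$ and
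$j_t+1$. The following lemma is our counterpart of the lonely point argument
of~\cite{BC16}.

\begin{lemma}
If $x_m$ is an integer, then all of $\vv^0,\dots,\vv^m$ are integer vectors.
\end{lemma}

\begin{proof}
All denominators are powers of $2$. Suppose that $\vv^s$ is the first vector
that is not integral. We claim that for $s\le t\le m$, the number $x_t$ has
denominator exactly $2^{t-s+1}$, while the entries of $\vv^t$ outside positions
$j_t,j_t+1$ have smaller denominators. This is clear for $t=s$.

Assume the claim for some $t<m$. As $|j_{t+1}-j_t|=1$, the pairs
$\{j_t,j_t+1\}$ and $\{j_{t+1},j_{t+1}+1\}$ share exactly one position. So $x_t$
is lonely in the next average: $2x_{t+1}$ is the sum of $x_t$, an entry with a
smaller denominator, and the integer $\varepsilon_{t+1}$. Hence $x_{t+1}$ has
denominator exactly $2^{t-s+2}$. The entries that are not changed have
denominators at most $2^{t-s+1}$. This proves the claim, and for $t=m$ it
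contradicts the assumption.
\end{proof}

\begin{construction}
Let $W=(j_1,\dots,j_m)$ be a closed walk and let $k\ge1$. Put
\[
 q=2^m\langle\ve_1,A_W\ve_1\rangle,\qquad
 b_t=2^{m-1}\big\langle\ve_1,\,A_{j_m}\cdots A_{j_{t+1}}(\ve_{j_t}+\ve_{j_t+1})\big\rangle
 \quad(1\le t\le m),
\]
where the empty product is the identity. These are integers, since each $2A_j$
is an integer matrix. We have $q>0$, because the first entry of $A_W\ve_1$ is
its largest. We have $0\le b_t\le2^{m-1}$, because averaging keeps entries in
$[0,1]$. We show that the $m+k$ positive integers
\[
 2^iq\quad(0\le i<k),\qquad\qquad(2^k-1)q+b_t\quad(1\le t\le m)
\]
are sum-distinct.

Suppose that a linear combination of them vanishes, with coefficients
$\delta_i$ and $\varepsilon_t$ in $\{-1,0,1\}$ respectively. Put
\[
 z=\sum_i\delta_i2^i,\qquad y=\sum_t\varepsilon_t,\qquad u=z+(2^k-1)y .
\]
The relation then reads $qu+\sum_tb_t\varepsilon_t=0$. Changing all signs if
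necessary, we assume that $u\ge0$. Define $\vv^0,\dots,\vv^m$
by~\eqref{eq:process}. Since $j_m=1$, expanding the recursion gives
\[
 2^mx_m=2^m\langle\ve_1,\vv^m\rangle=qu+\sum_tb_t\varepsilon_t=0 .
\]
By the lemma, every $\vv^t$ is an integer vector.

Every $\vv^t$ is also non-negative and non-increasing. This holds for $\vv^0$.
Step $t$ replaces two neighboring integer entries $a\ge b$ by the integer
$x_t=(a+b+\varepsilon_t)/2$. As $b-\frac12\le x_t\le a+\frac12$, we have
$b\le x_t\le a$, so both properties persist.

The first entry of $\vv^m$ is $x_m=0$, and therefore $\vv^m=\mathbf 0$. Step $t$
changes the sum of the entries by $\varepsilon_t$, so $u+y=0$. By the definition
of $u$, this means $z=2^ku$. But $|z|<2^k$, and hence $u=z=0$. Now $z=0$ forces
all $\delta_i$ to vanish. Finally $\vv^0=\mathbf 0$, and whenever
$\vv^{t-1}=\mathbf 0$, the integrality of $x_t=\varepsilon_t/2$ gives
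$\varepsilon_t=0$ and $\vv^t=\mathbf 0$. So the combination is trivial.

We have proved that
\begin{equation}\label{eq:bound}
 f(m+k)\le(2^k-1)q+2^{m-1}.
\end{equation}
\end{construction}

To finish, we apply the construction to a walk followed by its own reversal.

\begin{proposition}\label{prop:sets}
Let $W$ be a walk of length $\ell$, and put $p=\|A_W\ve_1\|^2$. Then for every
$k\ge1$ and $n=2\ell-1+k$,
\[
 f(n)\le\Big(p+\frac{1/2-p}{2^k}\Big)2^n .
\]
\end{proposition}

\begin{proof}
If $W=(j_1,\dots,j_\ell)$, then
$W^*=(j_1,\dots,j_{\ell-1},j_\ell,j_{\ell-1},\dots,j_1)$ is a closed walk of
length $m=2\ell-1$. The operators $A_j$ are symmetric and idempotent, so
$A_{W^*}=A_W^{\mathsf T}A_W$. The construction for $W^*$ therefore has $q=2^mp$,
and~\eqref{eq:bound} is the stated inequality.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $c>\frac43\cdot18^{-1/3}$ and let $n$ be large.
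Proposition~\ref{prop:walk} provides a walk of length at most
$(n-\log_2n)/2$ with $p\le(c+o(1))(n/2)^{-1/3}$. Apply
Proposition~\ref{prop:sets} with the value of $k$ that gives $n$ elements. Then
$k\ge\log_2n$, so
\[
 f(n)\le\Big(p+\frac1n\Big)2^n\le\big(2^{1/3}c+o(1)\big)\frac{2^n}{n^{1/3}} .
\]
The first assertion follows, since
$2^{1/3}\cdot\frac43\cdot18^{-1/3}=4\cdot3^{-5/3}$.

For the second, take the walk $W=(1,2,1,2,3,4,3,2,1,2,3,4,5)$ of length $13$.
After $3$, $6$, $9$ and $13$ steps, the vector $2^{13}\ve_1$ has become
\begin{gather*}
 (3072,3072,2048),\qquad(3072,2560,1280,640,640),\\
 (2416,2416,1760,960,640),\qquad(2416,2088,1524,1082,541,541).
\end{gather*}
Thus $p=7137731/2^{25}$. With $k=6$, Proposition~\ref{prop:sets} gives
\[
 f(31)\le63\cdot7137731+2^{24}=466454269<0.2173\cdot2^{31}.
\]
As $p<1/2$, larger values of $k$ give smaller ratios.
\end{proof}

\begin{remark}
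No choice of walk improves the exponent $1/3$. The argument is the quadratic
one used for overhang in~\cite{PPTWZ09}. Let $W$ be a closed walk of length
$m$, put $p=\langle\ve_1,A_W\ve_1\rangle$, and suppose that
$D=\lfloor1/(4p)\rfloor\ge1$. Let $\vg$ be the current image of $\ve_1$, let $T$
be the set of times $t$ with $j_t\ge D$, and let $d_t=g_{j_t}-g_{j_t+1}$ just
before step $t$.

The sum $\sum_i\max(i-D,0)g_i$ starts at $0$, grows by $d_t/2$ when $t\in T$,
and is otherwise unchanged. At the end all entries are at most $p$, so the sum
is at least $D/2$. Hence $\sum_{t\in T}d_t\ge D$.

Next let $H(s)=s^2$ for $s\le1/D$, and extend $H$ along its tangent for larger
$s$. The sum $\sum_iH(g_i)$ starts below $2/D$ and never increases, by
convexity. For $t\in T$ it drops by $d_t^2/2$, because $g_j\le1/j$ for all $j$.
Hence $\sum_{t\in T}d_t^2\le4/D$.

By the Cauchy--Schwarz inequality, $m\ge D^3/4$. So $p$ is at least a constant
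times $m^{-1/3}$, while the largest number in the construction is at least
$2^{m+k-1}p$. We do not know whether the constant in the theorem is the best
that walks can give.
\end{remark}

\end{document}
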